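\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem,hyperref}
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}[lem]{Fact}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{quest}[lem]{Question}
\newtheorem{defi}[lem]{Definition}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\Poi}{\mathsf{Poi}}
\newcommand{\pb}{\bar p}
\newcommand{\diff}{\,\mathsf{d}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\ind}{ind}

\title{Monotonicity of return probabilities on Poisson Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
In their work on spanning trees of the Erd\H{o}s--R\'enyi giant component, Lyons, Peled, and Schramm studied the expected $k$-step return probability $\pb_k(c)$ of simple random walk on the Poisson$(c)$ Galton--Watson tree conditioned to survive. They proved that the generating function $\sum_k\pb_k(c)s^k$ decreases in $c$, leaving open whether its coefficients do. We prove this for all but finitely many coefficients: there is an absolute constant $k_0$ such that $\pb_k$ is strictly decreasing on all of $(1,\infty)$ for every even $k\ge k_0$. On $[10,\infty)$ we prove it for every even $k\ge4$.

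The main tool is an exact formula which writes $\pb_k'(c)$ as a positive multiple of the mean effect of joining two independent infinite trees by an edge.
\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Random walk on the giant component}
For $c>1$, the giant component of $\G(n,\frac cn)$, seen from a uniformly chosen vertex, converges locally to a Poisson Galton--Watson tree conditioned to be infinite. The spectral moments of simple random walk on the giant component therefore converge to the following quantities. We write $p_k(T,v)$ for the probability that simple random walk on $T$ started at $v$ is at $v$ after $k$ steps.

\begin{defi}
Let $\P_c$ be the law of the Galton--Watson tree $T$ with root $o$ and offspring distribution $\Poi(c)$. For $c>1$, let $\P_c^*$ be this law conditioned on $T$ being infinite, and let
\[
\pb_k(c):=\E_c^*\,[\,p_k(T,o)\,]\;.
\]
\end{defi}

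Trees are bipartite, so $\pb_k=0$ for odd $k$. For the decay of $\pb_k(c)$ in $k$ with $c$ fixed, see Piau~\cite{Piau} and Heydenreich, M\"uller, and Terveer~\cite{HMT}. We are interested in the dependence on $c$. Lyons~\cite{Lyons05} expressed the growth rate of the number of spanning trees of the giant component in terms of $\sum_k\pb_k(c)/k$, and asked whether this rate increases with $c$. Lyons, Peled, and Schramm answered his question by means of the following result.

\begin{theo}[\cite{LPS}]\label{thm:LPS}
\begin{enumerate}[label=(\roman*)]
\item\label{LPS1} If $1<c<c'$, then $\P_c^*$ and $\P_{c'}^*$ can be coupled so that the first tree is a rooted subtree of the second.
\item\label{LPS2} For every $s\in(0,1)$, the sum $\sum_{k\ge0}\pb_k(c)s^k$ is decreasing in $c>1$.
\end{enumerate}
\end{theo}

Their work leaves open whether the summation over $k$ is needed.

\begin{quest}\label{quest}
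Is $\pb_k(c)$ decreasing in $c>1$ for each $k$?
\end{quest}

The case $k=2$ follows from Theorem~\ref{thm:LPS}\ref{LPS2} by letting $s\to0$. We know of no earlier answer for any even $k\ge4$. The proof of~\ref{LPS2} uses the fact that an excursion into a larger branch takes longer. This makes a return before a geometric time less likely, but it can make a return at a prescribed time more likely. There are also comparison theorems for average return probabilities at a fixed time, due to Fontes and Mathieu~\cite{FM}, Aldous and Lyons~\cite{AL}, and Lyons~\cite{Lyons18}. They concern the continuous-time walk which crosses each edge at a given rate, for which an extra edge can only increase the Laplacian. Simple random walk has no such property. For example, joining two leaves whose neighbors have degree $M$ changes $\sum_vp_2(\cdot,v)$ by $\frac12-\frac2M$, which is positive for $M>4$.

Our main result answers Question~\ref{quest} for all but finitely many $k$.

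\begin{theo}\label{thm:main}
There is an absolute constant $k_0$ such that $\pb_k'(c)<0$ for every even $k\ge k_0$ and every $c>1$.
\end{theo}

Since $k_0$ does not depend on $c$, the theorem covers the times $k\ll(c-1)^{-3}$, at which the tree looks critical to the walk, the much later times at which it looks supercritical, and the crossover between them. Estimates on the decay of $\pb_k(c)$ for fixed $c$ do not give such a statement. For large $c$ we can treat all times.

\begin{theo}\label{thm:large}
We have $\pb_k'(c)<0$ for every even $k\ge4$ and every $c\ge10$.
\end{theo}

These results stop short of a complete answer to Question~\ref{quest}. The finitely many values $4\le k<k_0$ remain open on the interval $1<c<10$, and we have not computed $k_0$.

\subsubsection{Applications}
The average of $p_k(\cdot,v)$ over the vertices $v$ of the giant component of $\G(n,\frac cn)$ converges in probability to $\pb_k(c)$, by local convergence of the giant component (see~\cite[Chapter~2]{vdH}). Hence, for $1<c<c'$ and even $k\ge k_0$, the $k$-th moment of the empirical spectral distribution of the walk is with high probability strictly smaller on the giant component of $\G(n,\frac{c'}n)$ than on that of $\G(n,\frac cn)$.

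We also obtain a continuous-time version. It is proved in Section~\ref{ssec:finish}.

\begin{cor}\label{cor:cont}
There is $t_0$ such that for every $t\ge t_0$ the expected return probability $\sum_ke^{-t}\frac{t^k}{k!}\pb_k(c)$ of the walk which jumps at total rate one is strictly decreasing in $c>1$.
\end{cor}

\subsection{A formula for the derivative}\label{ssec:formula}
When $c$ grows, the giant component gains edges between its own vertices, and it also absorbs small trees. We show that the net effect on $\pb_k$ can be described by edges alone.

Let $\theta$ be the survival probability under $\P_c$, and put
\[
q:=1-\theta,\qquad \mu:=c\theta,\qquad \lambda:=cq,\qquad K:=c+\lambda-2c\lambda\;.
\]
A \emph{branch} of a rooted tree is the subtree formed by a child of the root and its descendants. Let $J$ be the number of infinite branches and let $\hat J:=\max(J-2,0)$. With covariances taken under $\P_c^*$, define
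\[
\tau_j:=\Cov\big(\hat J,\One_{J>j}\big)\quad(j\ge1),\qquad
\P_c^\sharp:=\sum_{j\ge1}\frac{\tau_j}{K}\;\P_c^*[\;\cdot\mid J=j]\;.
\]
We check in Section~\ref{ssec:tree} that $K>0$ and that $\P_c^\sharp$ is a probability measure. For disjoint infinite rooted trees $S$ and $T$, let $S\vee T$ be obtained by joining their roots with an edge. We root it at the root of $S$. Let
\[
\Delta_k(S,T):=\sum_v\big(p_k(S\vee T,v)-p_k(S\sqcup T,v)\big)\;.
\]
Only finitely many terms of this sum are nonzero.

\begin{theo}\label{thm:edge}
Let $c>1$, let $k\ge2$ be even, and let $S\sim\P_c^\sharp$ and $T\sim\P_c^*$ be independent. Then
\[
\pb_k'(c)=\frac{K}{2c(1-\lambda)}\;\E\,\Delta_k(S,T)\;.
\]
\end{theo}

For the unconditioned tree, a formula of this type is the usual Russo formula for $\G(n,\frac cn)$. The content of Theorem~\ref{thm:edge} is that the weights stay nonnegative after conditioning on survival.

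The example above shows that $\Delta_k$ can be positive. However, the new edge increases the number of eigenvalues above a level $x$ close to~$1$ only if the Green functions of \emph{both} trees are very large at $x$. Since $S$ and $T$ are independent, we can show that this effect is outweighed by the configurations in which the number drops. This is how we prove Theorem~\ref{thm:main}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects facts about the conditioned tree, about closed walks, and about counting eigenvalues. We prove Theorem~\ref{thm:edge} in Section~\ref{sec:edge} and Theorem~\ref{thm:large} in Section~\ref{sec:large}. Section~\ref{sec:main} treats $1<c\le10$ and completes the proof of Theorem~\ref{thm:main}. The notation is summarized in Appendix~\ref{app}.

\section{Notation, preliminaries, and tools}\label{sec:prelim}
All trees are locally finite, and $D$ denotes the degree of the root. From now on, $k\ge2$ is even.

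\subsection{The conditioned tree}\label{ssec:tree}
We have $q=e^{-\mu}$ and $c=\mu+\lambda$. The dual parameter $\lambda$ decreases continuously from~$1$ to~$0$ on $(1,\infty)$, and
\[
\eta:=ce^{-c}=\lambda e^{-\lambda}\;.
\]
Differentiating $\mu=c(1-e^{-\mu})$ gives
\begin{equation}\label{eq:sigma}
\frac{\mu'}{\mu}=\frac1c+\frac{\theta'}\theta=\sigma,\qquad \lambda'=1-\sigma\mu,\qquad\text{where }\sigma:=\frac1{c(1-\lambda)}\;.
\end{equation}

Under $\P_c$, the branches form a Poisson process with intensity $c\P_c=\mu\P_c^*+\lambda\P_\lambda$. This gives the following standard description, which is also used in~\cite{LPS}.

\begin{fact}\label{fact:structure}
Under $\P_c^*$, the variable $J$ has distribution $\Poi(\mu)$ conditioned to be positive. Given $J$, the infinite branches are independent with law $\P_c^*$. Independently, the root together with its finite branches forms a tree with law $\P_\lambda$. In particular, the number $\Lambda$ of one-vertex branches has distribution $\Poi(\eta)$ and is independent of the other branches. The same holds under $\P_c^\sharp$, except for the distribution of $J$.
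\end{fact}

Thus $\P_c^*[J=1]=\lambda$, $\E_c^*J=c$, and $\E_c^*[J(J-1)]=c\mu$. Since $\hat J=J-2+\One_{J=1}$, we get
\begin{equation}\label{eq:moments}
\E_c^*\hat J=c+\lambda-2,\qquad \Cov(\hat J,J)=K,\qquad K+\E_c^*\hat J=2(c-1)(1-\lambda)\;.
\end{equation}
Each $\tau_j$ is the covariance of two nondecreasing functions of $J$, so $\tau_j\ge0$. Also $\tau_1=\lambda\,\E_c^*\hat J>0$ and $\sum_j\tau_j=\Cov(\hat J,J)=K$. This proves the claims made in Section~\ref{ssec:formula}.

We use two general identities. The \emph{Mecke formula}~\cite[Chapter~4]{LastPenrose} says that for a Poisson process $\Pi$ with intensity $\nu$ and a nonnegative function $F$,
\[
\E\sum_{B_1,\dots,B_d}F\big(B_1,\dots,B_d,\Pi\setminus\{B_1,\dots,B_d\}\big)=\int\E F(B_1,\dots,B_d,\Pi)\diff\nu^{d}\;,
\]
where the sum is over ordered tuples of distinct points of $\Pi$. The \emph{mass transport principle} says that
\[
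\E_c^*\sum_vF(T,o,v)=\E_c^*\sum_vF(T,v,o)
\]
for every nonnegative isomorphism-invariant $F$. It holds for $\P_c$ (see~\cite{AL}), and it passes to $\P_c^*$ because being infinite does not depend on the root.

\subsection{Loops}
A \emph{loop} is a sequence $\gamma=(v_0,\dots,v_{k-1})$ in which cyclically consecutive vertices are adjacent. It \emph{starts} at $v_0$, its vertex set is $V(\gamma)$, and its \emph{weight} is $w(\gamma):=\prod_i1/\deg(v_i)$. Thus $p_k(T,v)$ is the total weight of the loops starting at $v$. Let $n(\gamma)$ be the number of indices $i$ with $v_i=o$, and write $\gamma\ni o$ if $n(\gamma)\ge1$. For an infinite rooted tree $T$ and $y>-1$, put
\[
\ell(T;y):=\sum_{\gamma\ni o}w(\gamma)\Big(\frac D{D+y}\Big)^{n(\gamma)}\;.
\]
This is the total weight of the loops through $o$ when the degree of $o$ is replaced by $D+y$. We abbreviate
\[
\ell(T):=\ell(T;0),\qquad h(T):=\ell(T;1),\qquad u(T):=\ell(T)-h(T)\;.
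\]
Since $n(\gamma)\ge1$ and $\ell(T;y)$ is convex in $y$, we have
\begin{equation}\label{eq:u}
u(T)\ge\frac{\ell(T)}{D+1}\qquad\text{and}\qquad \ell(T)-\ell(T;y)\ge y\,u(T)\quad\text{for }0\le y\le1\;.
\end{equation}

\subsection{Counting eigenvalues}\label{ssec:spectral}
We use the standard method of locating the eigenvalues of a tree by eliminating its vertices towards the root; see for example~\cite{JT}. Let $x>0$ be a spectral parameter, and put
\[
\delta:=x^{-2}-1,\qquad \xi(t):=1-\frac{1+\delta}{1+t}=\frac{t-\delta}{1+t}\;.
\]
For a finite rooted tree $T$, define recursively $X(T):=\sum_B\xi(X(B))$, where $B$ runs over the branches. For an infinite rooted tree $T$, define
\begin{equation}\label{eq:rec}
Y(T):=\sum_{B\text{ finite}}\xi(X(B)),\qquad X_0(T):=J+Y(T),\qquad X_N(T):=\sum_{B\text{ infinite}}\xi(X_{N-1}(B))+Y(T)\;,
\end{equation}
and set $X(T):=X_k(T)$. A one-vertex branch contributes $\xi(0)=-\delta$ to these sums.

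Each $X$ and $X_N$ is a rational function of $x$ which tends to the root degree as $x\to\infty$, so no denominator vanishes identically. Only countably many such functions occur. We ignore the countably many $x$ at which some denominator vanishes.

Write $\ind(M)$ for the number of negative eigenvalues of a symmetric matrix $M$, and let
\[
\psi(t,t'):=\ind\begin{pmatrix}1+t&-1/x\\-1/x&1+t'\end{pmatrix}-\One_{t<0}-\One_{t'<0}\;.
\]

\begin{lem}\label{lem:spectral}
For infinite rooted trees $S,T$ and $y>-1$ we have
\begin{align}
\ell(T;y)&=2\int_0^\infty kx^{k-1}\,\One_{X(T)<-y}\diff x\;,\label{eq:specl}\\
\Delta_k(S,T)&=2\int_0^1kx^{k-1}\,\psi\big(X(S),X(T)\big)\diff x\;.\label{eq:specD}
\end{align}
If $y\ge0$, the integrand in~\eqref{eq:specl} vanishes for $x>1$. In particular, $0\le\ell(T)\le2$.
\end{lem}
\begin{proof}
Let $A$ be the adjacency matrix of a finite forest, and let $Q$ be a positive diagonal matrix. If the entries of $Q$ are used as degrees, the total weight of all loops is the trace of $(Q^{-1/2}AQ^{-1/2})^k$. The spectrum of $Q^{-1/2}AQ^{-1/2}$ is symmetric about~$0$, and the number of its eigenvalues above $x$ is $\ind(Q-A/x)$. So the total weight equals
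\begin{equation}\label{eq:trace}
2\int_0^\infty kx^{k-1}\ind(Q-A/x)\diff x\;.
\end{equation}

Truncate $T$ by deleting every vertex at depth $k+1$ which has infinitely many descendants, together with those descendants. The remaining tree is finite and contains every loop through $o$. Let $Q$ record the degrees in $T$, with $y$ added at $o$. By~\eqref{eq:rec}, the Schur complement of $Q-A/x$ at $o$ is $X(T)+y$. The index of a symmetric matrix is the index of an invertible principal block plus the index of its Schur complement~\cite{Haynsworth}. Subtracting from~\eqref{eq:trace} the same expression with the row and column of $o$ removed gives~\eqref{eq:specl}.

For~\eqref{eq:specD}, truncate $S$ and $T$ in the same way and take the Schur complement at the two roots. It is the diagonal matrix with entries $X(S),X(T)$ for $S\sqcup T$, and it is the matrix in the definition of $\psi$ for $S\vee T$. The eliminated block is the same in both cases.

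Finally, for $x>1$ and $y\ge0$ all the matrices $Q-A/x$ above are strictly diagonally dominant, and hence positive definite.
\end{proof}

\section{Proof of Theorem~\ref{thm:edge}}\label{sec:edge}
We first differentiate $\pb_k$ by expanding it over loops. We then use mass transport to turn the result into a statement about the root.

\begin{lem}\label{lem:derivative}
For every $c>1$ we have
\begin{align}
\pb_k'(c)&\le\E_c^*h-\Big(1-\frac1c\Big)\E_c^*\ell\;,\label{eq:upper}\\
2c(1-\lambda)\,\pb_k'(c)&=\E_c^*[\hat J\ell]+K\,\E_c^*h-2(c-1)(1-\lambda)\,\E_c^*\ell\;.\label{eq:exact}
\end{align}
\end{lem}
\begin{proof}
For a loop $\gamma$, let $m=|V(\gamma)|$. Let $b$ be the number of components of $T-V(\gamma)$, and let $a$ be the number of infinite ones. For a function $f$ of loops, put
\[
\langle f\rangle:=\E_c^*\sum_{\gamma\text{ starting at }o}w(\gamma)f(\gamma)\;.
\]

Order the children of every vertex. A loop starting at $o$, together with the numbers of children of its $m$ vertices, determines $w(\gamma)$. These numbers add up to $m-1+b$. Hence the $\P_c$-expected weight of the loops starting at $o$ with given $m$ and $b$ is $\omega_{m,b}\,c^{m-1+b}e^{-cm}$, where $\omega_{m,b}\ge0$ does not depend on $c$. These expectations have sum at most~$1$ for every $c>0$, so $\Omega_m(t):=\sum_b\omega_{m,b}t^b$ is an entire function. Only $m\le k$ occurs.

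Each of the $b$ components is infinite independently with probability $\theta$, and $T$ is infinite exactly when $a\ge1$. With $A_m:=\theta^{-1}c^{m-1}e^{-cm}$, this gives
\[
\pb_k=\langle1\rangle=\sum_mA_m\big(\Omega_m(c)-\Omega_m(\lambda)\big),\qquad
\langle a\rangle=\mu\sum_mA_m\Omega_m'(c),\qquad
\langle\One_{a=1}\rangle=\mu\sum_mA_m\Omega_m'(\lambda)\;.
\]
By~\eqref{eq:sigma} we have $A_m'/A_m=-\sigma-(1-\frac1c)m$ and $\lambda'/\mu=\frac1\mu-\sigma$. Therefore
\begin{equation}\label{eq:loopder}
\pb_k'=-\Big(1-\frac1c\Big)\langle m\rangle+\frac1\mu\langle a\One_{a\ge2}\rangle-\sigma\langle\One_{a\ge2}\rangle\;.
\end{equation}

We claim that
\begin{equation}\label{eq:transport}
\langle m\rangle=\E_c^*\ell,\qquad\langle\max(a-2,0)\rangle=\E_c^*[\hat J\ell],\qquad\langle a\One_{a\ge2}\rangle=\mu\,\E_c^*h\;.
\end{equation}
For nonnegative invariant $g$, the mass transport principle gives
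\[
\Big\langle\sum_{v\in V(\gamma)}g(\gamma,v)\Big\rangle=\E_c^*\sum_{\gamma\ni o}w(\gamma)g(\gamma,o)\;.
\]
The first identity in~\eqref{eq:transport} is the case $g=1$.

For the second, let $J_v$ be the number of infinite components of $T-v$. It suffices to check that
\[
\sum_{v\in V(\gamma)}\max(J_v-2,0)=\max(a-2,0)\;.
\]
If $a=1$, then $J_v=1$ on $V(\gamma)$. If $a\ge2$, take from each infinite component of $T-V(\gamma)$ the vertex adjacent to $V(\gamma)$, and consider the smallest subtree containing these $a$ vertices. They are its leaves. Each inner vertex $v$ of this subtree lies in $V(\gamma)$ and has degree $J_v$ in it, and the other vertices of $V(\gamma)$ have $J_v=1$. The identity now follows from the handshaking lemma.

For the third, let $g(\gamma,v)$ be $\One_{a\ge2}$ times the number of infinite components of $T-V(\gamma)$ adjacent to $v$. Then $g(\gamma,o)$ counts the infinite branches $B$ which $\gamma$ avoids and for which $T-B$ is infinite. The loops through $o$ which avoid $B$ have total weight $h(T-B)$. By the Mecke formula,
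\[
\langle a\One_{a\ge2}\rangle=\frac1\theta\,\E_c\sum_{B\text{ infinite}}\One_{T-B\text{ infinite}}\,h(T-B)=\frac\mu\theta\,\E_c\big[\One_{T\text{ infinite}}\,h(T)\big]=\mu\,\E_c^*h\;.
\]

Dropping the last term of~\eqref{eq:loopder} gives~\eqref{eq:upper}. For~\eqref{eq:exact}, multiply~\eqref{eq:loopder} by $2/\sigma$ and use $2\cdot\One_{a\ge2}=a\One_{a\ge2}-\max(a-2,0)$ and $2c(1-\lambda)-\mu=K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Let $L_j:=\E_c^*[\ell\mid J=j]\in[0,2]$. By~\eqref{eq:exact} and~\eqref{eq:moments},
\begin{equation}\label{eq:cov}
2c(1-\lambda)\,\pb_k'=\Cov(\hat J,\ell)-K\,\E_c^*u=\sum_{j\ge1}\tau_j\big(L_{j+1}-L_j-\E_c^*u\big)\;.
\end{equation}
Joining $S$ and $T$ affects only the loops which meet one of the two roots. In $S\vee T$, the loops through the root of $S$ have total weight $\ell(S\vee T)$. The remaining loops through the root of $T$ have total weight $h(T)$. Hence
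\[
\Delta_k(S,T)=\ell(S\vee T)-\ell(S)-u(T)\;.
\]
If $S$ has law $\P_c^*[\,\cdot\mid J=j]$ and $T\sim\P_c^*$ is independent of it, then $S\vee T$ has law $\P_c^*[\,\cdot\mid J=j+1]$ by Fact~\ref{fact:structure}. So the right-hand side of~\eqref{eq:cov} equals $K\,\E\Delta_k(S,T)$ for $S\sim\P_c^\sharp$.
\end{proof}

\section{Proof of Theorem~\ref{thm:large}}\label{sec:large}
In this section $c\ge10$ and $k\ge4$. Write $\ell=\ell_1+\ell_2$ and $h=h_1+h_2$, where the index~$1$ refers to the loops with $n(\gamma)=1$ and the index~$2$ to those with $n(\gamma)\ge2$. We show that the second class makes a negative contribution to~\eqref{eq:upper}, and that the first class cannot make up for it.

\begin{lem}\label{lem:ratio}
We have
\[
\E_c^*h_1\le\Big(1-\frac1c+(c+3)e^{-c}\Big)\E_c^*\ell_1\qquad\text{and}\qquad\E_c^*h_2\le\Big(1-\frac2{c+5}\Big)\E_c^*\ell_2\;.
\]
\end{lem}
\begin{proof}
Apply the Mecke formula to the branches which the loop enters. Fix these branches and the loop. Let $d$ be their number and let $n=n(\gamma)$, so that $1\le d\le n$. The contribution to $\E_c^*\ell$ of the trees with $i$ further branches is proportional to
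\[
\pi_i:=\frac{c^i}{i!}\,(d+i)^{-n}\chi_i\;,
\]
where $\chi_i=1$ if one of the fixed branches is infinite, and $\chi_i=1-q^i$ otherwise. The contribution to $\E_c^*h$ has the additional factor $\rho_i:=\big(\frac{d+i}{d+i+1}\big)^n$. It is therefore enough to bound $\E\rho_I$, where $I$ has distribution proportional to $(\pi_i)_{i\ge0}$.

For $i\ge1$ we have $c\,\pi_{i-1}\rho_{i-1}=\pi_i\cdot i\chi_{i-1}/\chi_i$. Moreover $i-1\le i\chi_{i-1}/\chi_i\le i$, because $iq^{i-1}\le1+q+\dots+q^{i-1}$. Summing over $i$ gives
\begin{equation}\label{eq:I}
c\,\E\rho_I\le\E I\le c\,\E\rho_I+1\le c+1\;.
\end{equation}

If $n\ge2$, then $1/\rho_i\ge1+\frac n{n+i}\ge1+\frac2{2+i}$, that is, $\rho_i\le\frac{i+2}{i+4}$. Jensen's inequality and~\eqref{eq:I} give $\E\rho_I\le\frac{c+3}{c+5}$.

If $n=1$, then $d=1$ and $\pi_i$ is proportional to $\P[\Poi(c)=i+1]\chi_i$. Since $\theta\le\chi_i\le1$ for $i\ge1$,
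\[
1+\E I\le\frac c{\theta\,\P[\Poi(c)\ge2]}\le\frac c{1-(c+2.1)e^{-c}}\le c\big(1+(c+3)e^{-c}\big)\;.
\]
Here we used $q=e^{\lambda-c}\le1.1e^{-c}$, which holds because $\lambda\le ce^{1-c}<0.01$. The first inequality in~\eqref{eq:I} finishes the proof.
\end{proof}

\begin{lem}\label{lem:once}
We have $\E_c^*\ell_1\le(3c+1)\,\E_c^*\ell_2$.
\end{lem}
\begin{proof}
Write $[f]:=\E_c^*\sum_{\gamma\ni o}w(\gamma)f(\gamma)$. Let $N_r(\gamma)$ be the number of neighbors of $o$ which $\gamma$ visits exactly $r$ times and which have no neighbor other than $o$ in $V(\gamma)$. A vertex visited once has exactly one neighbor in $V(\gamma)$, and that neighbor is visited at least twice because $k\ge4$. This and mass transport give
\[
\E_c^*\ell_1=[N_1],\qquad[\One_{N_1\ge1}]\le\E_c^*\ell_2,\qquad[N_2]\le\E_c^*\ell_2\;.
\]
Since $N_1\le\One_{N_1\ge1}+\binom{N_1}2$, it suffices to show that $[\binom{N_1}2]\le3c\,[N_2]$.

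Attach a new leaf to the root of $T$. For $y\in\{1,2\}$, let $W_y(T)$ be the total weight of the loops which visit this leaf exactly twice, computed with degree $D+y$ at $o$. Then $W_2\le W_1$. Let $T,T_1,T_2$ be independent with law $\P_c$, and let $D_1,D_2$ be the root degrees of $T_1,T_2$. Let $I_i$ be the indicator that $T$ or $T_i$ is infinite. The two visits to the new leaf can be assigned to the roots of $T_1$ and $T_2$ in two ways, so the Mecke formula gives
\[
\theta\,\Big[\binom{N_1}2\Big]=c^2\,\E\,\frac{W_2(T)\max(I_1,I_2)}{(1+D_1)(1+D_2)},\qquad\theta\,[N_2]=c\,\E\,\frac{W_1(T)\,I_1}{(1+D_1)^2}\;.
\]
Condition on $T$, and let $g:=\E\frac{I_1}{1+D_1}$. Since $\E\frac1{1+D_2}\le\frac1c$, we have $\E\frac{\max(I_1,I_2)}{(1+D_1)(1+D_2)}\le\frac{2g}c$. Two applications of the Cauchy--Schwarz inequality give
\[
\E\frac{I_1}{(1+D_1)^2}\ge\frac{g^2}{\E I_1}\ge\frac{g\,\E I_1}{\E[I_1(1+D_1)]}\ge\frac{g\,\theta}{1+c}\;.
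\]
Hence $[\binom{N_1}2]\le\frac{2(1+c)}\theta[N_2]\le3c\,[N_2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
For $c\ge10$ we have $\frac2{c+5}-\frac1c\ge\frac1{3c}$. By~\eqref{eq:upper} and Lemmas~\ref{lem:ratio} and~\ref{lem:once},
\[
\pb_k'(c)\le\Big((3c+1)(c+3)e^{-c}-\frac1{3c}\Big)\E_c^*\ell_2\;.
\]
The function $3c(3c+1)(c+3)e^{-c}$ is decreasing on $[10,\infty)$, and its value at $10$ is $12090\,e^{-10}<1$. Since $\E_c^*\ell_2>0$, the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
In this section $1<c\le10$, and $S\sim\P_c^\sharp$ and $T\sim\P_c^*$ are independent. For $x\in(0,1)$, so that $\delta>0$, put $\Psi(x):=\E\,\psi(X(S),X(T))$. By Lemma~\ref{lem:spectral},
\begin{equation}\label{eq:EDelta}
\E\Delta_k(S,T)=2\int_0^1kx^{k-1}\Psi(x)\diff x\;.
\end{equation}
The function $\Psi$ depends on $k$ through the truncation depth, but none of the constants below do.

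In Section~\ref{ssec:level} we derive a general bound on $\Psi$. In Section~\ref{ssec:near} we show that $\Psi\le0$ near $x=1$ when $c$ is close to~$1$. In Section~\ref{ssec:away} we treat the remaining $c$ by estimating the integral as a whole.

\subsection{The effect of an edge at one spectral level}\label{ssec:level}
\begin{lem}\label{lem:psi}
\begin{enumerate}[label=(\roman*)]
\item\label{psi1} We have $\psi\le1$, and $\psi(t,t')\le0$ unless $t,t'\in[0,\delta)$.
\item\label{psi2} If $0<y\le\frac12$, $t\in[-y,0)$, and $t'\notin[0,2y+2\delta]$, then $\psi(t,t')=\psi(t',t)\le-1$.
\end{enumerate}
\end{lem}
\begin{proof}
The matrix in the definition of $\psi$ has determinant $(1+t)(1+t')-(1+\delta)$. If its index is~$2$, then $t,t'<-1$ and $\psi=0$. So $\psi>0$ requires index~$1$ and $t,t'\ge0$. Then the determinant is negative, which forces $t,t'<\delta$. This proves~\ref{psi1}.

In~\ref{psi2} we have $1+t>0$, so the index is at most~$1$. This settles the case $t'<0$. If $t'>2y+2\delta$, then $(1+t)(1+t')>(1-y)(1+2y+2\delta)\ge1+\delta$, so the index is~$0$.
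\end{proof}

For $R\in\{S,T\}$, put
\[
\pi_R:=\P[0\le X(R)<\delta],\qquad\alpha_R:=\P[-\delta\le X(R)<0],\qquad\alpha:=\max(\alpha_S,\alpha_T)\;.
\]
Attaching a leaf to the root lowers $X$ by exactly $\delta$. This lets us compare these probabilities.

\begin{lem}\label{lem:Psi}
There are absolute constants $\kappa_0,C_0>0$ such that for all $\delta,\zeta\in(0,\frac12]$ we have $\pi_S\sqrt{\pi_T}\le C_0\alpha$ and
\[
\Psi(x)\le\pi_S\pi_T-\max\Big(\kappa_0\alpha,\ \P\big[-\zeta\le X(T)<0\big]\cdot\P\big[|X(S)|>2\zeta+2\delta\big]\Big)\;.
\]
\end{lem}
\begin{proof}
By Fact~\ref{fact:structure}, $X(R)=X^\circ-\delta\Lambda$, where $\Lambda\sim\Poi(\eta)$ is independent of $X^\circ$. Here $10e^{-10}\le\eta<1$. The identity $\eta\,\E f(\Lambda+1)=\E[\Lambda f(\Lambda)]$ and H\"older's inequality give
\[
\pi_R=\eta^{-1}\,\E\big[\Lambda\One_{-\delta\le X(R)<0}\big]\le\eta^{-1}(\E\Lambda^3)^{1/3}\,\alpha_R^{2/3}\;.
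\]
This implies the first claim. The numbers $X^\circ$ and $X^\circ-5\delta$ cannot both lie in $[0,4\delta]$. So for an absolute $\kappa_0>0$,
\[
\P\big[X(R)\notin[0,4\delta]\big]\ge\min\big(\P[\Lambda=0],\P[\Lambda=5]\big)\ge\kappa_0\;.
\]
The second claim now follows from the independence of $S$ and $T$ and Lemma~\ref{lem:psi}, used with $y=\delta$ and with $y=\zeta$.
\end{proof}

We also need to know that the finite branches contribute little when $\delta$ is small.

\begin{lem}\label{lem:Y}
For every $\varepsilon>0$ there is $M$ such that $\P[|Y|>M\delta]\le\varepsilon$ for all $0<\delta\le1/M$ and all $c>1$, under both $\P_c^*$ and $\P_c^\sharp$.
\end{lem}
\begin{proof}
We have $Y=X(F)$, where $F\sim\P_\lambda$ consists of the root and its finite branches. The size of $F$ is stochastically dominated by that of a tree with law $\P_1$, which is almost surely finite. So $F$ belongs to a fixed finite set of trees with probability at least $1-\varepsilon$. By induction on the height, $X(F)$ is regular at $\delta=0$ and vanishes there for every finite $F$.
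\end{proof}

\subsection{The near-critical range}\label{ssec:near}
For $c$ close to~$1$, the tree begins with a long path, and the leaves attached along this path spread out the distribution of $X$.

\begin{lem}\label{lem:spread}
For every $\varepsilon>0$ there are $c_1\in(1,2]$, $\delta_0\in(0,\frac12]$, and $n$ such that $\pi_T\le\varepsilon$ whenever $c\le c_1$, $\delta\le\delta_0$, and $k\ge n$.
\end{lem}
\begin{proof}
Let $T_0=T$, and let $T_{i+1}$ be the first infinite branch of $T_i$. Put $Z_i:=X_{k-i}(T_i)$ and $Y_i:=Y(T_i)$. Given $n$ and $M$, let $\mathcal E$ be the event that for every $i<n$ the tree $T_i$ has only one infinite branch and $|Y_i|\le M\delta$. On $\mathcal E$ we have $Z_i=\xi(Z_{i+1})+Y_i$, that is,
\[
Z_{i+1}=\frac{Z_i-Y_i+\delta}{1-(Z_i-Y_i)}\qquad(i<n)\;.
\]
Suppose in addition that $Z_0\in[0,\delta)$. By induction, $Z_{i+1}=Z_i-Y_i+\delta+O_{n,M}(\delta^2)$ for all $i<n$. If $\delta$ is small in terms of $n$ and $M$, it follows that
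\begin{equation}\label{eq:window}
Z_n+\sum_{i<n}Y_i\in\big[(n-1)\delta,(n+2)\delta\big)\;.
\end{equation}
The total number of one-vertex branches of $T_0,\dots,T_{n-1}$ has distribution $\Poi(n\eta)$ and is independent of the rest of the tree. Given the rest, at most three of its values satisfy~\eqref{eq:window}. Every atom of $\Poi(\nu)$ is at most $\nu^{-1/2}$, and $\eta\ge\frac14$ for $c\le2$. Therefore
\[
\pi_T\le\frac6{\sqrt n}+(1-\lambda^n)+n\,\P[|Y|>M\delta]\;.
\]
Choose first $n$, then $c_1$, and then $M$ and $\delta_0$ using Lemma~\ref{lem:Y}, so that each term is at most $\varepsilon/3$.
\end{proof}

\begin{prop}\label{prop:near}
There is $c_1\in(1,2]$ such that for all sufficiently large $k$ and all $c\in(1,c_1]$ we have $\E\Delta_k(S,T)\le-2^{-k}$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:spread} with $\varepsilon=(\kappa_0/2C_0)^2$. For $c\le c_1$, $\delta\le\delta_0$, and $k\ge n$, Lemma~\ref{lem:Psi} gives
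\[
\Psi(x)\le C_0\sqrt\varepsilon\,\alpha-\kappa_0\alpha\le-\tfrac12\kappa_0\alpha_T\;.
\]

We claim that $\alpha_T\ge\kappa$ for $\delta\in[\delta_0/4,\delta_0/2]$, where $\kappa>0$ depends only on $\delta_0$. The tree $T$ has a single infinite branch $B$ with probability $\lambda$. Condition on all of $B$ except the number of its one-vertex branches. For at least one of the values $0$ and $\lceil4/\delta\rceil$ of this number we have $|1+X_{k-1}(B)|\ge2$, and then $t:=\xi(X_{k-1}(B))\in[0,2]$. If moreover the finite branches of $T$ are exactly $\lfloor t/\delta\rfloor+1$ single vertices, then $X(T)\in[-\delta,0)$. Since $\lambda$ and $\eta$ are bounded away from~$0$ for $c\le2$, the claim follows.

Let $x_0<x_1<x_2$ correspond to $\delta=\delta_0,\ \delta_0/2,\ \delta_0/4$. Using $\Psi\le1$ on $(0,x_0)$, we get from~\eqref{eq:EDelta} that
\[
\E\Delta_k(S,T)\le2x_0^k-\kappa_0\kappa\,(x_2^k-x_1^k)\;.
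\]
As $x_2>\frac12$, this is at most $-2^{-k}$ for large $k$.
\end{proof}

\subsection{The range away from criticality}\label{ssec:away}
Let $c_1$ be given by Proposition~\ref{prop:near}. All estimates in this section are uniform in $c\in[c_1,10]$. We first show that branching keeps $X$ from concentrating at~$0$. The summands in~\eqref{eq:rec} can have either sign, so we need a measure of size which grows under addition despite cancellations.

\begin{lem}\label{lem:sum}
There is an absolute constant $C$ with the following property. Let $s>0$ and $\varphi(t):=1-e^{-t^2/s^2}$. If $Z_1,\dots,Z_j$ are independent and identically distributed and $\beta=\E\varphi(Z_1)$, then
\[
\E\varphi(Z_1+\dots+Z_j)\ge j\beta-Cj^3\beta^{3/2}\;.
\]
\end{lem}
\begin{proof}
We may assume that $s=1$. Then $\varphi(t)=\E[1-\cos(Gt)]$, where $G$ is a centered Gaussian of variance~$2$. For real $g$, let $\chi:=\E e^{igZ_1}$ and $y(g):=1-\operatorname{Re}\chi$. Since $|\chi|\le1$, we have $|\chi-1|^2\le2y$. Also $\operatorname{Re}\big((\chi-1)^2\big)\le y^2$ and $y\le2$. Taylor's formula in the unit disc gives
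\[
1-\operatorname{Re}\chi^j\ge jy-\binom j2y^2-j^3|\chi-1|^3\ge jy-4j^3y^{3/2}\;.
\]
Further, $1-\cos(gt)\le(2+g^2)\min(1,t^2)\le2(2+g^2)\varphi(t)$, so $y(g)\le2(2+g^2)\beta$. Now put $g=G$ and take expectations, noting that $\E y(G)=\beta$.
\end{proof}

\begin{lem}\label{lem:nondeg}
There are $\kappa_1\in(0,1)$ and $0<\delta_1\le\zeta\le\frac12$ such that $\P[|X(S)|>4\zeta]\ge\kappa_1$ for all $k$ and all $\delta\le\delta_1$.
\end{lem}
\begin{proof}
Choose $\varepsilon\in(0,\frac12]$ with $(1-\varepsilon)(c_1-\varepsilon)\ge1+\varepsilon$. Let $\xi_0(t):=t/(1+t)$. Choose $s\in(0,1)$ so small that the function $\varphi$ from Lemma~\ref{lem:sum} satisfies
\[
\varphi(\xi_0(t))\ge(1-\varepsilon)\varphi(t)\qquad\text{for all }t\ne-1\;.
\]
This is possible because $|\xi_0(t)|\ge|t|/(1+|t|)$. Indeed, for $|t|\le\sqrt s$ this gives $\varphi(\xi_0(t))\ge(1+\sqrt s)^{-2}\varphi(t)$, and for $|t|>\sqrt s$ it gives $\varphi(\xi_0(t))\ge1-e^{-1/(4s)}$.

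Since $\xi=(1+\delta)\xi_0-\delta$, the recursion~\eqref{eq:rec} reads
\[
X_N=(1+\delta)\sum_{i=1}^JZ_i+Y-\delta J\;,
\]
where the $Z_i$ are independent copies of $\xi_0(X_{N-1}(T))$, independent of $J$. The function $\varphi$ is increasing in $|t|$, is $\frac1s$-Lipschitz, and takes values in $[0,1]$. So under both $\P_c^*$ and $\P_c^\sharp$,
\begin{equation}\label{eq:step}
\E\varphi(X_N)\ge\E\varphi(Z_1+\dots+Z_J)-r\;,
\end{equation}
where $r$ is the larger of the two expectations of $\min\big(1,(|Y|+\delta J)/s\big)$. On $[c_1,10]$, the variable $J$ has bounded mean under both laws. Together with Lemma~\ref{lem:Y}, this shows that $r\to0$ as $\delta\to0$.

Let $\beta_N:=\E_c^*\varphi(X_N)$ and $\tilde\beta:=\E\varphi(Z_1)\ge(1-\varepsilon)\beta_{N-1}$. Choose $b>0$ with $C\sqrt b\;\E_c^*J^3\le\varepsilon$ on $[c_1,10]$. If $\tilde\beta\le b$, then~\eqref{eq:step} and Lemma~\ref{lem:sum} give
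\[
\beta_N\ge(c-\varepsilon)\tilde\beta-r\ge(1+\varepsilon)\beta_{N-1}-r\;.
\]
If $\tilde\beta>b$, then the event $J=1$ alone gives $\beta_N\ge\lambda b-r$. Also $\beta_0\ge\varphi(1)-r$. Put $\beta:=\frac12\min\big(\lambda(10)b,\varphi(1)\big)$. Once $r\le\varepsilon\beta$, induction gives $\beta_N\ge\beta$ for all $N$.

The probability $\P_c^\sharp[J=1]=\tau_1/K$ is continuous and positive, so it is at least some $\kappa>0$ on $[c_1,10]$. By~\eqref{eq:step}, $\E\varphi(X(S))\ge\kappa\beta/2-r\ge\kappa\beta/3$ for small $\delta$. As $\varphi(t)\le\min(1,t^2/s^2)$, we get $\P[|X(S)|>4\zeta]\ge\kappa\beta/3-16\zeta^2/s^2$. It remains to take $\zeta$ small.
\end{proof}

Put $\delta_k:=k^{-3/5}$. Call $T$ \emph{sticky} if simple random walk started at $o$ returns to $o$ with probability greater than $1-k^{-1/10}$.

\begin{lem}\label{lem:sticky}
The following hold as $k\to\infty$.
\begin{enumerate}[label=(\roman*)]
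\item\label{st1} $\P_c^*[T\text{ is sticky}]\to0$.
\item\label{st2} If $k$ is large and $T$ is not sticky, then $\ell(T;-\delta_k)-\ell(T)\le8k^{-1/20}u(T)+\exp(-k^{2/5})$.
\item\label{st3} $\E_c^*u\ge\exp(-O(k^{1/3}))$.
\end{enumerate}
\end{lem}
\begin{proof}
\ref{st1} The probability of never returning is $\mathcal C/D$, where $\mathcal C$ is the effective conductance from $o$ to infinity. The degree $D$ has bounded mean. By Theorem~\ref{thm:LPS}\ref{LPS1} and Rayleigh's monotonicity principle, $\mathcal C$ is stochastically smallest at $c=c_1$. There it is almost surely positive, because a supercritical Galton--Watson tree is almost surely transient on survival~\cite{LP}.

\ref{st2} We have $\big(\frac D{D-\delta_k}\big)^n\le e^{2\delta_kn/D}$. For $n\le k^{11/20}$ this is at most $1+4k^{-1/20}/D$. By~\eqref{eq:u}, the loops with $n(\gamma)\le k^{11/20}$ therefore contribute at most $4k^{-1/20}\ell(T)/D\le8k^{-1/20}u(T)$.

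Every loop through $o$ is a cyclic shift of a loop starting at $o$. So the loops with $n(\gamma)=n$ have total weight at most $k(1-k^{-1/10})^n$. Those with $n(\gamma)>k^{11/20}$ contribute at most
\[
k^2\exp\big(-k^{11/20}(k^{-1/10}-2\delta_k)\big)\le\exp(-k^{2/5})\;.
\]

\ref{st3} We use the standard trap given by a long path, as in~\cite{Piau}. Let $L:=\lceil k^{1/3}\rceil+1$. With probability at least $e^{-O(L)}$, all vertices at distance less than $L$ from $o$ have degree~$2$. On this event, \eqref{eq:u} and the eigenfunction expansion of the walk on $\mathbb Z$ killed at $\pm L$ give
\[
u(T)\ge\frac{p_k(T,o)}3\ge\frac1{3L}\cos^k\Big(\frac\pi{2L}\Big)\ge\exp(-O(k^{1/3}))\;.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:away}
For all sufficiently large $k$ and all $c\in[c_1,10]$ we have $\E\Delta_k(S,T)\le-2^{-k}$.
\end{prop}
\begin{proof}
Take $\kappa_1,\zeta,\delta_1$ from Lemma~\ref{lem:nondeg}, and let $k$ be so large that $\delta_k\le\delta_1$. First let $\delta\le\delta_k$. Split $\pi_T=\pi'+\pi''$, where $\pi'$ is the contribution of sticky trees. Then $\pi'\le\sqrt{\pi_T\,\P[T\text{ is sticky}]}$. By Lemmas~\ref{lem:Psi} and~\ref{lem:sticky}\ref{st1}, we have $\pi_S\pi'\le\kappa_0\alpha/2$ for large $k$. The maximum in Lemma~\ref{lem:Psi} is at least the average of its two terms, so
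\[
\Psi(x)\le\P\big[0\le X(T)<\delta_k,\ T\text{ is not sticky}\big]-\frac{\kappa_1}2\,\P\big[-\zeta\le X(T)<0\big]\;.
\]
For $\delta>\delta_k$ we have $\Psi(x)\le1\le2-\frac{\kappa_1}2\P[-\zeta\le X(T)<0]$. We insert these two bounds into~\eqref{eq:EDelta} and apply~\eqref{eq:specl}. This gives
\[
\E\Delta_k(S,T)\le\E\big[(\ell(T;-\delta_k)-\ell(T))\One_{T\text{ not sticky}}\big]-\frac{\kappa_1}2\,\E\big[\ell(T)-\ell(T;\zeta)\big]+4(1+\delta_k)^{-k/2}\;.
\]
By Lemma~\ref{lem:sticky}\ref{st2} and~\eqref{eq:u},
\[
\E\Delta_k(S,T)\le\Big(8k^{-1/20}-\frac{\kappa_1\zeta}2\Big)\E_c^*u+5\exp\big(-\tfrac14k^{2/5}\big)\;.
\]
By Lemma~\ref{lem:sticky}\ref{st3}, the right-hand side is at most $-\exp(-O(k^{1/3}))\le-2^{-k}$ for large $k$.
\end{proof}

\subsection{Completing the proofs}\label{ssec:finish}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:near} and~\ref{prop:away}, there is $k_0\ge4$ such that $\E\Delta_k(S,T)\le-2^{-k}$ for all even $k\ge k_0$ and all $c\in(1,10]$. For these $c$ we apply Theorem~\ref{thm:edge}. For $c\ge10$ we apply Theorem~\ref{thm:large}.
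\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cont}]
Since $-2\le\psi\le1$, we have $-4\le\Delta_k\le2$. By Theorem~\ref{thm:edge}, the series may thus be differentiated term by term. For $c\ge10$ the derivative is negative by Theorem~\ref{thm:large} and the known case $k=2$. For $c\le10$ it is a positive multiple of
\[
\sum_{k\ge2\text{ even}}\frac{t^k}{k!}\,\E\Delta_k(S,T)\le2\sum_{k<k_0}\frac{t^k}{k!}-\sum_{k\ge k_0\text{ even}}\frac{(t/2)^k}{k!}\;.
\]
The right-hand side does not depend on $c$ and is negative for large $t$.
\end{proof}

\section{Concluding remarks}
\subsection{On small times}
We expect that Question~\ref{quest} has a positive answer for every $k$. Our argument for $c<10$ needs $k$ to be large because it controls $\Psi(x)$ only for $x$ near~$1$ and uses the trivial bound elsewhere. For each remaining $k$, the proof of Lemma~\ref{lem:derivative} expresses $\pb_k$ through finitely many entire functions $\Omega_m$, but we have not found a uniform way to determine the sign of the derivative from this expression.

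\subsection{The size of the derivative}
The first two terms on the right-hand side of~\eqref{eq:exact} are nonnegative, and $\ell\le2$. Hence $\pb_k'(c)\ge-2(1-\frac1c)$ for all $k$ and $c$. Together with Theorem~\ref{thm:main}, this gives
\[
0<\lim_{c\searrow1}\pb_k(c)-\pb_k(1+\varepsilon)\le\varepsilon^2\qquad\text{for all }\varepsilon>0\text{ and all even }k\ge k_0\;.
\]

\subsection{Other offspring distributions}
The Poisson distribution enters our proofs through the Mecke formula. It would be interesting to know how far the result extends beyond it. The following seems to be the natural next case.

\begin{quest}
Consider Bernoulli$(p)$ bond percolation on the $d$-regular tree, conditioned on the cluster of the root being infinite. Is the expected $k$-step return probability of simple random walk on this cluster decreasing in $p>\frac1{d-1}$?
\end{quest}

\appendix
\section{Summary of notation}\label{app}
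\begin{tabular}{ll}
$\P_c$, $\P_c^*$ & Poisson Galton--Watson law, and the same law conditioned on survival\\
$\theta$, $q$ & survival and extinction probabilities\\
$\mu$, $\lambda$, $\eta$ & mean numbers of infinite, finite, and one-vertex branches under $\P_c$\\
$D$, $J$, $\hat J$ & root degree, number of infinite branches, and $\max(J-2,0)$\\
$K$, $\tau_j$, $\P_c^\sharp$ & normalization, weights, and reweighted law, see Section~\ref{ssec:formula}\\
$\Delta_k(S,T)$ & change in the sum of return probabilities when the roots are joined\\
$\ell(T;y)$ & weight of the loops through the root when its degree is $D+y$\\
$\ell$, $h$, $u$ & $\ell(\cdot\,;0)$, $\ell(\cdot\,;1)$, and their difference\\
$x$, $\delta$ & spectral parameter, and $x^{-2}-1$\\
$X$, $Y$ & Schur complement at the root, and its part from finite branches, see~\eqref{eq:rec}\\
$\psi$, $\Psi$ & change in the number of eigenvalues above $x$, and its expectation
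\end{tabular}

\end{document}
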